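\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[subsection]

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\O{\mathcal O}
\def\P{\mathbb P}
\def\H{\operatorname{H}}
\def\M{\operatorname{M}_{\P^2}}
\def\N{\operatorname{N}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\Grass{\operatorname{Grass}}
\def\Hilb{\operatorname{Hilb}}
\def\Coker{\operatorname{Coker}}
\def\Ker{\operatorname{Ker}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\lra{\longrightarrow}

\begin{document}

\title[Plane sheaves of multiplicity five via minimal resolutions]
{On the classification of semi-stable plane sheaves of multiplicity five via minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

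\begin{abstract}
We give a short proof of Maican's classification of the semi-stable plane sheaves of dimension one and multiplicity five. It includes the description of the strata of the moduli spaces as quotients and as open subsets of fibre bundles. The main point is that, up to multiplicity five, the minimal resolution of a sheaf is triangular with respect to its Harder--Narasimhan filtration.
\end{abstract}

\maketitle

\section{Introduction}

A pure sheaf $\F$ of dimension one on the complex projective plane has Hilbert polynomial $rt+\chi$. The integer $r$ is its multiplicity and $p(\F)=\chi/r$ is its slope. We write $\M(r,\chi)$ for the moduli space of stable-equivalence classes of semi-stable sheaves with this Hilbert polynomial. Le Potier \cite{lepotier} proved that it is an irreducible projective variety of dimension $r^2+1$. The case $r=4$ was worked out by Dr\'ezet and Maican \cite{drezet-maican}, and the case $r=5$ by Maican \cite{maican-five}. Up to twisting and duality, the answer for $r=5$ consists of twelve families of resolutions, each of which gives a stratum of a moduli space.

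The proof in \cite{maican-five} treats the families one at a time. It simplifies Beilinson monads, excludes the other values of the cohomology by separate arguments, and relies on \cite{maican-two} and on the classification in lower multiplicity. Each quotient is then constructed and compared with its stratum. Here we prove the same theorem by treating all the families together. The possible resolutions correspond to the ways of writing $5$ as an ordered sum (\ref{types}). Semi-stability is decided by the zero blocks of the matrix (\ref{criterion}). One argument gives all the quotients (\ref{quotient}), and one gives all the fibre bundles (\ref{bundle}). We need no Beilinson spectral sequence, no classification in lower multiplicity and no invariant theory for non-reductive groups.

Several ingredients come from earlier work. The spectrum of a sheaf, and the fact that it has no gaps in the semi-stable case, are due to Le Potier \cite{lepotier}; see also Choi and Chung \cite{choi-chung}. The closest predecessor of our approach is Yuan's paper \cite{yuan}. Yuan stratifies $\M(5,1)$ and $\M(5,2)$ using resolutions $\E(-1)\to\E$ and shows, for particular moduli spaces including $\M(5,1)$, that stability can be tested on direct summands of $\E$. Comparisons between semi-stable sheaves and semi-stable matrices are also the subject of \cite{maican-two}. The step that lets us avoid examining subsheaves case by case is Proposition \ref{triangular}. The idea of lifting the universal family on the Quot scheme locally to the space of matrices is taken from \cite{drezet-maican}. The fibre bundles are those of \cite{drezet-trautmann} and \cite{maican-five}.

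Let $\P^2=\P(V)$ and let $X,Y,Z$ be a basis of $V^*$. The letters $\A$, $\B$ stand for direct sums of line bundles. A morphism $\f\colon\A\to\B$ is \emph{minimal} if all its components $\O(k)\to\O(k)$ vanish. Its component from the $j$-th displayed summand of $\A$ to the $i$-th displayed summand of $\B$ is denoted $\f_{ij}$. Two morphisms are \emph{equivalent} if they lie in the same orbit of
\[
G=(\Aut(\A)\times\Aut(\B))/\C^*.
\]
We write $\N(q,m,n)$ for the moduli space of semi-stable Kronecker modules $\C^m\otimes\C^q\to\C^n$, and $\Hilb^2$ for the Hilbert scheme of two points in $\P^2$. In the tables, ``independent'' means linearly independent over $\C$, and
\[
\mathbf h(\F)=\big(h^0(\F(-1)),\ h^1(\F),\ h^0(\F\otimes\Omega^1(1))\big).
\]

\begin{theorem}[Maican \cite{maican-five}]
Let $\chi$ be $3$, $1$ or $0$. For $0\le i\le3$ let $W_i$ be the set of injective minimal morphisms $\f\colon\A\to\B$ that satisfy the conditions in row $X_i$ of Table 1, 2 or 3, respectively.
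\begin{enumerate}
\item[(i)] The semi-stable sheaves with Hilbert polynomial $5t+\chi$ are exactly the cokernels of the morphisms in $W_0,\dots,W_3$. The index $i$ is determined by $\mathbf h(\F)$ as in the table, and depends only on the stable-equivalence class of $\F$.
\item[(ii)] The corresponding subset $X_i\subset\M(5,\chi)$ is irreducible and locally closed, of the indicated codimension. Its closure is $X_i\cup\dots\cup X_3$.
\item[(iii)] With its reduced structure, $X_i$ is a good quotient of $W_i$ by $G$. It is a geometric quotient except when $\chi=0$ and $i\le1$.
\item[(iv)] The strata have the descriptions given in 1.1--1.3 below.
\end{enumerate}
\end{theorem}

For $X_1\subset\M(5,0)$, part (iii) is slightly stronger than \cite{maican-five}, where a categorical quotient is obtained. That paper goes on to deduce from the tables descriptions of individual sheaves by extensions. These are not part of the theorem and we do not revisit them.

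The remaining values of $\chi$ follow by twisting and from the isomorphism $\M(5,\chi)\simeq\M(5,5-\chi)$, $\F\mapsto{\mathcal Ext}^1(\F,\O(-2))$, of \cite{maican-duality}. It replaces $\f$ with its transpose $\B^*(-2)\to\A^*(-2)$.

\subsection{The moduli spaces $\M(5,3)$ and $\M(5,2)$}

In $\M(5,3)$, the strata $X_1$ and $X_2$ are proper open subsets of a $\P^{16}$-bundle over $\P^2\times\N(3,2,3)$ and of a $\P^{17}$-bundle over $\N(3,3,2)$, respectively. The stratum $X_3$ is the flag Hilbert scheme of subschemes of length $2$ in quintic curves.

\begin{center}\footnotesize
Table 1. The strata of $\M(5,3)$.\\[3pt]
\begin{tabular}{|c|c|c|p{4.1cm}|c|}
\hline
 & $\mathbf h$ & $\A\to\B$ & conditions & codim.\\ \hline
$X_0$ & $(0,0,1)$ & $2\O(-2)\oplus\O(-1)\to3\O$ & no equivalent matrix has two zeros in the third column, or a row ending in two zeros & 0\\ \hline
$X_1$ & $(0,0,2)$ & $2\O(-2)\oplus2\O(-1)\to\O(-1)\oplus3\O$ & $\f_{11}$ has independent entries, $\f_{22}$ has independent maximal minors & 2\\ \hline
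$X_2$ & $(1,0,3)$ & $3\O(-2)\to2\O(-1)\oplus\O(1)$ & $\f_{11}$ has independent maximal minors & 3\\ \hline
$X_3$ & $(1,1,4)$ & $\O(-3)\oplus\O(-1)\to\O\oplus\O(1)$ & $\f_{12}\ne0$, $\f_{12}\nmid\f_{22}$ & 4\\ \hline
\end{tabular}
\end{center}

\subsection{The moduli spaces $\M(5,1)$ and $\M(5,4)$}

In $\M(5,1)$, the strata $X_0$, $X_1$, $X_2$ are proper open subsets of a $\P^{14}$-bundle over $\N(3,4,3)$, a $\P^{16}$-bundle over $\Grass(2,\C^6)$ and a $\P^{17}$-bundle over $\Hilb^2\times\P^2$, respectively. The stratum $X_3$ is the universal quintic.

\begin{center}\footnotesize
Table 2. The strata of $\M(5,1)$.\\[3pt]
\begin{tabular}{|c|c|c|p{3.4cm}|c|}
\hline
 & $\mathbf h$ & $\A\to\B$ & conditions & codim.\\ \hline
$X_0$ & $(0,0,0)$ & $4\O(-2)\to3\O(-1)\oplus\O$ & no matrix equivalent to $\f_{11}$ has a zero submatrix of size $3\times1$, $2\times2$ or $1\times3$ & 0\\ \hline
$X_1$ & $(0,1,0)$ & $\O(-3)\oplus\O(-2)\to2\O$ & $\f_{12}$ has independent entries & 2\\ \hline
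$X_2$ & $(0,1,1)$ & $\O(-3)\oplus\O(-2)\oplus\O(-1)\to\O(-1)\oplus2\O$ & $\f_{12}\ne0$, $\f_{12}\nmid\f_{11}$, $\f_{23}$ has independent entries & 3\\ \hline
$X_3$ & $(1,2,3)$ & $2\O(-3)\to\O(-2)\oplus\O(1)$ & $\f_{11}$ has independent entries & 5\\ \hline
\end{tabular}
\end{center}

\subsection{The moduli space $\M(5,0)$}

Here $X_0$ is a proper open subset of $\N(3,5,5)$, and $X_2$ is a proper open subset of a $\P^{18}$-bundle over $\P^2\times\P^2$. The stratum $X_3$ is $\P(S^5V^*)$.

\begin{center}\footnotesize
Table 3. The strata of $\M(5,0)$.\\[3pt]
\begin{tabular}{|c|c|c|p{4.1cm}|c|}
\hline
 & $\mathbf h$ & $\A\to\B$ & conditions & codim.\\ \hline
$X_0$ & $(0,0,0)$ & $5\O(-2)\to5\O(-1)$ & none & 0\\ \hline
$X_1$ & $(0,1,0)$ & $\O(-3)\oplus2\O(-2)\to2\O(-1)\oplus\O$ & $\f_{12}$ is injective & 1\\ \hline
$X_2$ & $(0,2,1)$ & $2\O(-3)\oplus\O(-1)\to\O(-2)\oplus2\O$ & $\f_{11}$ and $\f_{22}$ each have independent entries & 4\\ \hline
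$X_3$ & $(1,3,3)$ & $\O(-4)\to\O(1)$ & none & 6\\ \hline
\end{tabular}
\end{center}

\section{Locally free resolutions for semi-stable sheaves}

\subsection{The spectrum}

Let $\F$ be pure of dimension one. The graded module $\bigoplus_t\H^0(\F(t))$ is finitely generated of depth $2$, so its minimal free resolution has length one (see \cite[Theorem A]{beauville}). We obtain an exact sequence
\[
0\lra\A=\bigoplus_{i=1}^n\O(a_i)\stackrel{\f}{\lra}\B=\bigoplus_{i=1}^n\O(b_i)\lra\F\lra0
\]
with $\f$ minimal, unique up to isomorphism. We call $(\A,\B)$ the \emph{type} of $\F$. Conversely, if $\A$ and $\B$ have the same rank, an injective minimal morphism $\A\to\B$ has pure cokernel, and it is the minimal resolution of that cokernel because $\H^1(\A(t))=0$ for all $t$.

A \emph{block} of $\f$ is a pair of non-zero proper direct summands $\A'\subset\A$, $\B'\subset\B$ of equal rank such that $\f(\A')\subset\B'$. It makes $\f$ triangular. Both diagonal parts are injective, since the product of their determinants is $\det(\f)$. Hence a block gives a subsheaf $\F'\subset\F$ of type $(\A',\B')$, with quotient of type $(\A/\A',\B/\B')$.

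Order the twists so that $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$. Then $a_i<b_i$, for otherwise $\f$ would map the first $i$ summands of $\A$ into the first $i-1$ summands of $\B$. We call $\{a_i+1,\dots,b_i\}$ the $i$-th \emph{string}. The \emph{spectrum} of $\F$ is the union of the strings, counted with multiplicities. As $\chi(\O(t+k))-\chi(\O(t+k-1))=t+k+1$, the spectrum has $r$ entries and their mean is $p(\F)-1$.

Let $m_k$ be the number of strings containing $k$, and let $c_k$ be the number containing both $k$ and $k+1$. Counting the ends of the strings, we see that
\begin{equation}\label{count}
\O(k)\ \text{occurs}\ m_k-c_k\ \text{times in}\ \B\quad\text{and}\quad m_{k+1}-c_k\ \text{times in}\ \A.
\end{equation}

\begin{prop}\label{overlap}
Let $\F$ be semi-stable. If its spectrum has an entry $\le k$ and an entry $>k$, then $c_k\ge1$. In particular, the spectrum has no gaps.
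\end{prop}

\begin{proof}
If $c_k=0$, every string lies entirely above $k$ or entirely below $k+1$. Thus $a_i\ge k\ge b_{i+1}$ for some $1\le i<n$. By minimality, the first $i$ summands of $\A$ and $\B$ form a block. The spectrum of the resulting subsheaf $\F'$ consists of the entries greater than $k$, so $p(\F')>p(\F)$.
\end{proof}

\begin{prop}\label{bounds}
Let $\F$ be semi-stable of multiplicity $r$, slope $p$ and type $(\A,\B)$. Put $\e_r=(r-1)(r-2)/(2r)$. All summands $\O(a)$ of $\A$ and $\O(b)$ of $\B$ satisfy
\[
p-\frac{r+3}{2}\le a\le p-2+\e_r,\qquad\quad p-1-\e_r\le b\le p+\frac{r-3}{2}.
\]
\end{prop}

\begin{proof}
Since the spectrum has no gaps, each entry differs from the mean $p-1$ by at most $(1+\dots+(r-1))/r=(r-1)/2$. Applied to the entries $a+1$ and $b$, this gives the first and the last inequality.

If $b$ is the largest entry, then $b\ge p-1$. Otherwise $m_b\ge c_b+1\ge2$, by \eqref{count} and \ref{overlap}. At most $r-2$ entries then exceed $b$, so the mean exceeds $b$ by at most $(1+\dots+(r-2))/r=\e_r$. Symmetrically, $a+1$ is either the smallest entry or a repeated entry, so $a+1\le p-1+\e_r$.
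\end{proof}

The first and the last inequality are equivalent to the vanishing statement \cite[2.1.3]{drezet-maican}.

\subsection{A criterion for semi-stability}

\begin{prop}\label{triangular}
Let $\F$ have multiplicity at most $5$. Assume that it has a filtration whose successive quotients $\F_1\subset\F,\ \F_2,\dots,\F_s$ are semi-stable, with slopes $p_1\ge\dots\ge p_s$. Let $(\A_j,\B_j)$ be the type of $\F_j$. Then $\F$ has type $(\bigoplus\A_j,\bigoplus\B_j)$ and, if $s\ge2$, its minimal resolution has a block of type $(\A_1,\B_1)$.
\end{prop}

\begin{proof}
Let $s\ge2$. By induction, $\F''=\F/\F_1$ has type $(\A'',\B'')$, where $\A''=\bigoplus_{j\ge2}\A_j$ and $\B''=\bigoplus_{j\ge2}\B_j$. Let $r_j$ be the multiplicity of $\F_j$. Fix $j\ge2$ and consider summands $\O(a')$, $\O(b')$, $\O(a'')$, $\O(b'')$ of $\A_1$, $\B_1$, $\A_j$, $\B_j$, respectively. From \ref{bounds} and $p_j\le p_1$ we get
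\[
b''-a'\le\frac{r_1+r_j}{2}<3,\qquad\quad a''-b'\le\e_{r_1}+\e_{r_j}-1<0.
\]
For the final inequality, note that $\e_1=\e_2=0$, $\e_3=1/3$, $\e_4=3/4$, and that at most one of $r_1$, $r_j$ exceeds $2$.

The first estimate shows that $\H^1(\F_1(-b''))\subset\H^2(\A_1(-b''))=0$. Hence $\B''\to\F''$ lifts to $\F$. Since $\Ext^1(\A'',\A_1)=0$, the horseshoe construction gives a resolution
\[
0\lra\A_1\oplus\A''\xrightarrow{\left[\begin{smallmatrix}\f_1&\psi\\0&\f''\end{smallmatrix}\right]}\B_1\oplus\B''\lra\F\lra0,
\]
in which $\f_1$ and $\f''$ are minimal. By the second estimate, the entries of $\psi$ are forms of positive degree. The whole resolution is therefore minimal.
\end{proof}

Given $r$ and $\chi$, assign to $\O(k)$ the \emph{weight} $w(\O(k))=r\chi(\O(k))-k\chi$, and extend $w$ additively to direct sums.

\begin{prop}\label{criterion}
Let $\f$ be the minimal resolution of a pure sheaf $\F$ with Hilbert polynomial $rt+\chi$, where $r\le5$. Then $\F$ is semi-stable if and only if $\f$ has no block $(\A',\B')$ with $w(\A')<w(\B')$.
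\end{prop}

\begin{proof}
A subsheaf $\F'$ of type $(\A',\B')$ has multiplicity $r'=\deg\B'-\deg\A'$, and
\[
w(\B')-w(\A')=r\chi(\F')-r'\chi=rr'\,(p(\F')-p(\F)).
\]
So a block with $w(\A')<w(\B')$ destabilises $\F$. If $\F$ is not semi-stable, we obtain such a block by applying \ref{triangular} to the Harder--Narasimhan filtration.
\end{proof}

The criterion fails for $r=6$. Consider the morphism $2\O(-3)\to\O(-1)\oplus\O(1)$ with rows $(XY,XZ)$ and $(Z^4,Y^4)$. Its cokernel has slope $1/6$ and maps onto $\O_L(-1)$, where $L=\{X=0\}$, so it is not semi-stable. Yet there is no destabilising block, because $XY$ and $XZ$ are independent.

\subsection{The twelve resolutions}

From now on $r=5$ and $\chi\in\{3,1,0\}$.

\begin{prop}\label{types}
A semi-stable sheaf $\F$ with Hilbert polynomial $5t+\chi$ has one of the four types in the corresponding table, and $\mathbf h(\F)$ has the value shown there.
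\end{prop}

\begin{proof}
Let $b$ be the largest entry of the spectrum. By \ref{overlap}, the non-zero multiplicities $m_b,m_{b-1},\dots$ form one of the sixteen ordered partitions of $5$. We have $\chi=5(b+1)-\sum_jj\,m_{b-j}$, so the partition determines $\chi$ modulo $5$, and then $b$. Ten partitions occur for our values of $\chi$:
\[
\begin{array}{c|ccc|ccc|cccc}
\chi&\multicolumn{3}{c|}{3}&\multicolumn{3}{c|}{1}&\multicolumn{4}{c}{0}\\ \hline
\text{partition}&32&113&1211&14&221&1112&5&131&212&11111\\
b&0&1&1&0&0&1&-1&0&0&1
\end{array}
\]
The other six are the reversals of the first six, and they give $\chi\equiv2$ or $4$.

Whenever $m_k$ and $m_{k+1}$ are positive we have $1\le c_k\le\min(m_k,m_{k+1})$. This determines all $c_k$, except that $c_{-1}$ may be $2$ or $1$ for the partitions $32$ and $221$. Formula \eqref{count} now gives the twelve types, in the order in which they appear in the tables.

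For each of these types, $h^0(\F(-1))$ is the number of summands $\O(1)$ in $\B$, and $h^1(\F)=h^2(\A)$. Among the groups $\H^1(\Omega^1(k+1))$ only the one with $k=-1$ is non-zero, and it has dimension $1$. Thus $\f$, being minimal, induces the zero map on $\H^1(-\otimes\Omega^1(1))$. It follows that $h^0(\F\otimes\Omega^1(1))$ is three times the number of summands $\O(1)$ in $\B$, plus the number of summands $\O(-1)$ in $\A$.
\end{proof}

\begin{prop}\label{minors}
A $2\times2$ matrix of linear forms has zero determinant if and only if it is equivalent to a matrix with a zero row or a zero column. A $3\times2$ matrix of linear forms has dependent maximal minors if and only if it is equivalent to a matrix with a zero row or with two zeros in one column.
\end{prop}

\begin{proof}
By unique factorisation, a singular $2\times2$ matrix of linear forms is the product of a column and a row, one of which is constant. This proves the first claim. Every element of $\Lambda^2\C^3$ is decomposable, so the minors of a $3\times2$ matrix are dependent if and only if one of them vanishes after row operations. Now apply the first claim.
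\end{proof}

\begin{prop}\label{conditions}
An injective minimal morphism of one of the twelve types has semi-stable cokernel if and only if it satisfies the conditions in the table.
\end{prop}

\begin{proof}
We apply \ref{criterion}. Write $(a_1,\dots,a_m\,|\,b_1,\dots,b_m)$ for the type $(\bigoplus\O(a_j),\bigoplus\O(b_j))$. A morphism has a block of this type precisely when, in some equivalent matrix, $m$ columns with twists $a_j$ vanish outside $m$ rows with twists $b_j$. The list below gives the weights of the summands of $\A$ and $\B$, in increasing order of the twist. It then gives all types of blocks with $w(\A')<w(\B')$.

\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|l|l|}
\hline
$\chi$ & & $\A$ & $\B$ & destabilising blocks & defect\\ \hline
3 & $X_0$ & $6,6,3$ & $5,5,5$ & $(-1|0)$, $(-2,-1|0,0)$ & an excluded form\\ \cline{2-6}
 & $X_1$ & $6,6,3,3$ & $3,5,5,5$ & $(-2,-1,-1|0,0,0)$, $(-2,-1|0,0)^*$ & entries of $\f_{11}$\\ \cline{5-6}
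 & & & & $(-1|0)$, $(-1,-1|0,0)$, & minors of $\f_{22}$\\
 & & & & $(-1,-1|{-1},0)^*$, $(-2,-1,-1|{-1},0,0)^*$ & \\ \cline{2-6}
 & $X_2$ & $6,6,6$ & $3,3,12$ & $(-2|1)$, $(-2,-2|{-1},1)$ & minors of $\f_{11}$\\ \cline{2-6}
 & $X_3$ & $14,3$ & $5,12$ & $(-1|1)$ & $\f_{12}=0$\\ \cline{5-6}
 & & & & $(-1|0)$ & $\f_{12}\mid\f_{22}$\\ \hline
1 & $X_0$ & $2,2,2,2$ & $1,1,1,5$ & $(-2|0)$, $(-2,-2|{-1},0)$, & an excluded form\\
 & & & & $(-2,-2,-2|{-1},-1,0)$ & \\ \cline{2-6}
 & $X_1$ & $8,2$ & $5,5$ & $(-2|0)$ & entries of $\f_{12}$\\ \cline{2-6}
 & $X_2$ & $8,2,1$ & $1,5,5$ & $(-2,-1|0,0)$, $(-2|0)^*$ & $\f_{12}=0$\\ \cline{5-6}
 & & & & $(-3,-1|0,0)$ & $\f_{12}\mid\f_{11}$\\ \cline{5-6}
 & & & & $(-1|0)$, $(-2,-1|{-1},0)^*$ & entries of $\f_{23}$\\ \cline{2-6}
 & $X_3$ & $8,8$ & $2,14$ & $(-3|1)$ & entries of $\f_{11}$\\ \hline
0 & $X_0$ & $0,0,0,0,0$ & $0,0,0,0,0$ & none & \\ \cline{2-6}
 & $X_1$ & $5,0,0$ & $0,0,5$ & $(-2|0)$, $(-2,-2|{-1},0)$ & $\det(\f_{12})=0$\\ \cline{2-6}
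 & $X_2$ & $5,5,0$ & $0,5,5$ & $(-3,-1|0,0)$ & entries of $\f_{11}$\\ \cline{5-6}
 & & & & $(-1|0)$ & entries of $\f_{22}$\\ \cline{2-6}
 & $X_3$ & $15$ & $15$ & none & \\ \hline
\end{tabular}
\end{center}

In the last column, ``entries'' and ``minors'' mean that these are dependent. Each defect is invariant under $G$, and it occurs exactly when $\f$ has one of the unstarred blocks beside it. For minors and for the determinant this is \ref{minors}; the other cases are immediate. A starred block forces the defect beside it, since it makes one of the relevant entries or minors vanish. The defects are the negations of the conditions in Tables 1--3.
\end{proof}

\begin{prop}\label{jordan}
Stably equivalent semi-stable sheaves of multiplicity $5$ have the same type. The semi-stable sheaves of the last two types in Table 3 are stable.
\end{prop}

\begin{proof}
The first claim is \ref{triangular} applied to a Jordan--H\"older filtration. If $\chi=0$ and $\F$ is not stable, its factors have slope $0$ and multiplicity at most $4$. By \ref{bounds} and \ref{triangular}, every summand $\O(a)$ of $\A$ then satisfies $-7/2\le a\le-5/4$. This excludes $a=-1$ and $a=-4$.
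\end{proof}

The four values of $\mathbf h$ in each table are distinct, so part (i) of the theorem is proved.

Since semi-stability is an open condition, $W_i$ is open in the vector space of minimal morphisms. It is not empty. Indeed, a general minimal morphism is injective, because $a_j<b_j$ for all $j$, and it satisfies the conditions of the table. For $X_0$ in Table 1 it suffices that $\f_{12}$ have independent entries. For $X_0$ in Table 2 it suffices that $\f_{11}$ have independent maximal minors, as does the matrix with rows $(X,Y,0,0)$, $(0,X,Y,0)$, $(0,0,X,Y)$. The other cases are clear. Thus $W_i$ and its image $X_i$ are irreducible.

\section{Description of the strata as quotients}

\subsection{Preliminaries}

An invariant morphism is a \emph{good quotient} if it is affine and surjective, if it identifies the regular functions on each open subset with the invariant functions on the preimage, and if it sends disjoint closed invariant sets to disjoint closed sets. A good quotient is categorical. It is \emph{geometric} if its fibres are orbits.

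We recall Simpson's construction (\cite[Section 4.3]{huybrechts}, \cite[2.3]{drezet-maican}). Fix $m\gg0$ and put $N=5m+\chi$, $\Gamma=\GL(N)$. There is an open subset $R$ of a Quot scheme parametrising semi-stable sheaves $\F_t$ together with a basis of $\H^0(\F_t(m))$. The natural map $\rho\colon R\to\M(5,\chi)$ is a good quotient by $\Gamma$, and it is a principal $\operatorname{PGL}(N)$-bundle over the stable locus. As $\Gamma$ is reductive and the characteristic is zero, $\rho^{-1}(X)_{\mathrm{red}}\to X$ is again a good quotient for every reduced locally closed subvariety $X$.

In each table, the union $X_i\cup\dots\cup X_3$ is defined by a lower bound on one of the components of $\mathbf h$. By \ref{jordan} and semicontinuity its preimage in $R$ is closed, so it is itself closed. Hence the strata are locally closed.

\subsection{The quotients}

\begin{prop}\label{quotient}
The morphism $\upsilon\colon W_i\to X_i$, $\f\mapsto[\Coker(\f)]$, is a good quotient by $G$. It is geometric unless $\chi=0$ and $i\le1$.
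\end{prop}

\begin{proof}
Put $T=\rho^{-1}(X_i)_{\mathrm{red}}$. By \ref{jordan}, all sheaves $\F_t$, $t\in T$, have the same type $(\A,\B)$. We compare $W_i$ and $T$ by means of the space $P$ of triples $(t,\pi,\f)$, where $t\in T$ and
\[
0\lra\A\stackrel{\f}{\lra}\B\stackrel{\pi}{\lra}\F_t\lra0
\]
is a minimal resolution.

We first construct $P$ over $T$. The spaces $\H^0(\F_t(k))$ have constant dimension, so they form vector bundles on the reduced scheme $T$, by Grauert's theorem. The same holds for the cokernels of the maps $V^*\otimes\H^0(\F_t(k-1))\to\H^0(\F_t(k))$, whose dimension is the number of summands $\O(-k)$ in $\B$. A morphism $\pi\colon\B\to\F_t$ is a minimal system of generators if and only if it induces a basis of each of these cokernels. Such $\pi$ therefore form the non-vanishing locus of a product of determinants in a vector bundle over $T$.

Over this locus the sheaves $\Ker(\pi)$ form a flat family of bundles isomorphic to $\A$. So the spaces $\Hom(\A,\Ker(\pi))$ form a vector bundle, and $P$ is the non-vanishing locus of the determinant in it. Consequently $P$ is reduced, and $\sigma\colon P\to T$ is affine and has Zariski-local sections. By uniqueness of minimal resolutions, the fibres of $\sigma$ are the orbits of $\widetilde G=\Aut(\A)\times\Aut(\B)$.

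On the other hand, a point of $P$ amounts to a morphism $\f\in W_i$ together with a basis of $\H^0(\Coker(\f)(m))$. This correspondence holds in families, the cokernel of the tautological morphism being flat over $W_i$. Thus $\tau\colon P\to W_i$ is the frame bundle of a vector bundle. It is a principal $\Gamma$-bundle, the actions of $\Gamma$ and $\widetilde G$ commute, and $\upsilon\tau=\rho\sigma$.

Let $U\subset X_i$ be open and denote its preimages by $W_U$, $P_U$, $T_U$. Both $\sigma$ and $\tau$ have local sections and have orbits as fibres, so
\[
\O(W_U)^G=\O(P_U)^{\widetilde G\times\Gamma}=\O(T_U)^\Gamma=\O(U).
\]
For the same reason, the closed invariant subsets of $W_i$, $P$ and $T$ correspond to one another. The condition on closed sets therefore passes from $\rho$ to $\upsilon$. If $U$ is affine, then so are $T_U$ and $P_U$, and hence so is $W_U=P_U/\Gamma$, because $\Gamma$ is reductive. This proves that $\upsilon$ is a good quotient.

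Outside the two excepted cases all sheaves in $X_i$ are stable, either because $\chi$ is prime to $5$ or by \ref{jordan}. A fibre of $\upsilon$ then consists of the minimal resolutions of a single sheaf, so it is an orbit.
\end{proof}

This proves part (iii) of the theorem.

\begin{prop}\label{kronecker}
The stratum $X_0\subset\M(5,0)$ is an open subset of $\N(3,5,5)$.
\end{prop}

\begin{proof}
By definition, $\N(3,5,5)$ is the projective quotient of $\Hom(5\O(-2),5\O(-1))$ by $\operatorname{SL}(5)\times\operatorname{SL}(5)$. The coefficients of $\det(\f)$ are homogeneous invariants, and $W_0$ is the set where they do not all vanish. So $W_0$ is the preimage of an open subset of $\N(3,5,5)$. This open subset is a good quotient of $W_0$ by $G$, and by \ref{quotient} it is isomorphic to $X_0$.
\end{proof}

\section{Geometric description of the strata}

\subsection{Fibre bundles}

We use the following facts on Kronecker modules (\cite{king}, \cite[2.4]{drezet-maican}). An $n\times m$ matrix with entries in a space of dimension $q$ is semi-stable if and only if no equivalent matrix has $m'$ columns vanishing outside $n'$ rows with $n'/m'<n/m$. If $m$ and $n$ are coprime and such matrices exist, then $\N(q,m,n)$ is a smooth irreducible projective variety of dimension $qmn-m^2-n^2+1$, and it carries a universal family. The semi-stable matrices then form a Zariski-locally trivial principal bundle over it, with group $(\GL(m)\times\GL(n))/\C^*$.

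For nine of the strata we write $\A=\A_1\oplus\A_2$, $\B=\B_1\oplus\B_2$ and
\[
\f=\begin{bmatrix}\alpha&0\\ \gamma&\beta\end{bmatrix},\qquad\alpha\colon\A_1\to\B_1,\quad\beta\colon\A_2\to\B_2,
\]
as follows.

\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\chi$ & & $\alpha$ & $\beta$ & $S$ & $e$\\ \hline
3 & $X_1$ & $2\O(-2)\to\O(-1)$ & $2\O(-1)\to3\O$ & $\P^2\times\N(3,2,3)$ & 17\\
 & $X_2$ & $3\O(-2)\to2\O(-1)$ & $0\to\O(1)$ & $\N(3,3,2)$ & 18\\
 & $X_3$ & $\O(-3)\to0$ & $\O(-1)\to\O\oplus\O(1)$ & $\Hilb^2$ & 19\\ \hline
1 & $X_0$ & $4\O(-2)\to3\O(-1)$ & $0\to\O$ & $\N(3,4,3)$ & 15\\
 & $X_1$ & $\O(-3)\to0$ & $\O(-2)\to2\O$ & $\Grass(2,\C^6)$ & 17\\
 & $X_2$ & $\O(-3)\oplus\O(-2)\to\O(-1)$ & $\O(-1)\to2\O$ & $\Hilb^2\times\P^2$ & 18\\
 & $X_3$ & $2\O(-3)\to\O(-2)$ & $0\to\O(1)$ & $\P^2$ & 20\\ \hline
0 & $X_2$ & $2\O(-3)\to\O(-2)$ & $\O(-1)\to2\O$ & $\P^2\times\P^2$ & 19\\
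 & $X_3$ & $\O(-4)\to0$ & $0\to\O(1)$ & point & 21\\ \hline
\end{tabular}
\end{center}

In each case the minimal morphisms are exactly the matrices of this shape, and $\Hom(\A_2,\A_1)=\Hom(\B_2,\B_1)=0$. The conditions of Tables 1--3 concern only $\alpha$ and $\beta$.

\begin{prop}\label{bundle}
Each of these nine strata is an open subset of a Zariski-locally trivial $\P^{e-1}$-bundle over $S$.
\end{prop}

\begin{proof}
Let $U_1$ and $U_2$ be the sets of morphisms $\alpha$ and $\beta$ that satisfy the conditions, and put $H_j=(\Aut(\A_j)\times\Aut(\B_j))/\C^*$. Each $U_j$ is a Zariski-locally trivial principal $H_j$-bundle over a smooth projective variety. There are three cases.
\begin{itemize}
\item If $\A_j$ or $\B_j$ is zero, then $U_j$ is a point and $H_j$ is trivial.
\item If $U_j$ consists of pairs $(\ell,q)$ of a linear and a quadratic form with $\ell\ne0$ and $\ell\nmid q$, then the base is $\Hilb^2$. Indeed, $H_j$ acts simply transitively on the pairs generating the ideal of a given subscheme of length $2$, and such generators can be chosen locally on $\Hilb^2$.
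\item Otherwise $U_j$ is the set of semi-stable Kronecker modules of a size with $m$, $n$ coprime (use \ref{minors} for the sizes $3\times2$ and $2\times3$).
\end{itemize}
Thus $U=U_1\times U_2$ is a principal bundle over $S$ with group $H=H_1\times H_2$.

We claim that $\Hom(\Coker(\alpha),\Coker(\beta))=0$ for $(\alpha,\beta)\in U$. As $\beta$ is injective, its cokernel has no zero-dimensional subsheaf. If $\B_1$ has rank at most $1$, then $\Coker(\alpha)$ has finite length and the claim follows. If $\B_1=2\O(-1)$, then $\Coker(\alpha)$ is torsion and $\Coker(\beta)$ is a line bundle. Finally, let $\B_1=3\O(-1)$ and suppose that $v\alpha=0$ for a non-zero row $v$ of linear forms. We may assume that the first $d$ entries of $v$ are independent and that the others vanish. The linear syzygies of $d$ independent linear forms make up a space of dimension $\binom d2$. After column operations, $\alpha$ therefore has a zero submatrix of size $d\times(4-\binom d2)$, that is, $1\times4$, $2\times3$ or $3\times1$. All three are excluded, which proves the claim.

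Now consider the linear map
\[
\delta\colon\Hom(\A_1,\A_2)\oplus\Hom(\B_1,\B_2)\lra\Hom(\A_1,\B_2),\qquad(u,v)\longmapsto\beta u+v\alpha.
\]
If $\delta(u,v)=0$, then $v$ induces a map $\Coker(\alpha)\to\Coker(\beta)$, which is zero by the claim. So $v=\beta z$ and $u=-z\alpha$ for a unique $z\in\Hom(\B_1,\A_2)$. Hence the cokernels of $\delta$ form a vector bundle $Q$ on $U$, of rank
\[
\hom(\A_1,\B_2)-\hom(\A_1,\A_2)-\hom(\B_1,\B_2)+\hom(\B_1,\A_2)=e.
\]
The groups $\Aut(\A_j)\times\Aut(\B_j)$ act on $Q$, and their homotheties act on the fibres by scalars. So $H$ acts on the bundle of lines $\P(Q)$, which descends to a Zariski-locally trivial $\P^{e-1}$-bundle $\mathbf P$ over $S$.

If $\gamma$ lies in the image of $\delta$, then $\f$ is equivalent to $\alpha\oplus\beta$. This is not injective, because $\A_1$ has larger rank than $\B_1$. We thus obtain a morphism $W_i\to\mathbf P$ that sends $\f$ to the class of $(\alpha,\beta,\gamma)$. It is a composite of an open immersion and of bundle projections, so its image is open. Its fibres are the $G$-orbits: the elements of $G$ with identity diagonal blocks translate $\gamma$ by the image of $\delta$, and the block-diagonal elements act through $H$ and by rescaling $\gamma$.

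By \ref{quotient} we get a bijective morphism from the irreducible variety $X_i$ onto an open subset of the smooth variety $\mathbf P$. In characteristic zero it is an isomorphism, by Zariski's Main Theorem.
\end{proof}

\begin{prop}\label{closed}
For $\chi=3$, $1$, $0$, the stratum $X_3$ is, respectively, the flag Hilbert scheme of subschemes of length $2$ in quintics, the universal quintic, and $\P(S^5V^*)$.
\end{prop}

\begin{proof}
The last case is clear. In the first two, the entries of $\beta$, respectively $\alpha$, form a regular sequence. They define a subscheme $D\subset\P^2$ of length $2$, respectively $1$. By exactness of the Koszul complex, $\gamma\mapsto\det(\f)$ identifies the fibre of $Q$ with $\H^0(\I_D(5))$. Every non-zero vector of $Q$ therefore gives an injective $\f$. So $X_3=\mathbf P$, and $\mathbf P$ is the projective bundle of quintics containing $D$.
\end{proof}

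\subsection{The stratification}

\begin{prop}\label{closure}
The strata have the codimensions shown in the tables, and the closure of $X_i$ is $Z_i=X_i\cup\dots\cup X_3$.
\end{prop}

\begin{proof}
The moduli space is irreducible of dimension $26$ and $X_0$ is a non-empty open subset, so $X_0$ is dense. The strata in \ref{bundle} have dimension $\dim S+e-1$. This gives all the codimensions except that of $X_1\subset\M(5,0)$.

Let $\E$ be a vector bundle on $\P^2$. Locally on $R$, the cohomology of $\F_t\otimes\E$ is computed by a map between two free modules. The locus $h^0(\F_t\otimes\E)\ge k$ is a degeneracy locus of this map, so each of its components has codimension at most $k(k-\chi(\F_t\otimes\E))$. The same bound holds in the stable locus of $\M(5,\chi)$, over which $\rho$ is a principal bundle. This locus contains $Z_2$, by \ref{jordan}. Using $\chi(\F\otimes\Omega^1(1))=2\chi-5$, we find:
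\[
\begin{array}{c|cc|cc}
\chi&Z_1&\text{bound}&Z_2&\text{bound}\\ \hline
3&h^0(\F\otimes\Omega^1(1))\ge2&2&h^0(\F(-1))\ge1&3\\
1&h^0(\F)\ge2&2&h^0(\F\otimes\Omega^1(1))\ge1&4\\
0&h^0(\F)\ge1&1&h^0(\F)\ge2&4
\end{array}
\]
For $i=1,2$, the bound for $Z_i$ is smaller than the codimension of $Z_{i+1}$. Hence no component of the stable part of $Z_i$ lies in $Z_{i+1}$, and so $Z_{i+1}\subset\overline X_i$. We saw in 3.1 that $Z_i$ is closed, so $\overline X_i=Z_i$.

For $\chi=0$, the stable part of $Z_1$ is non-empty, has codimension at most $1$ and misses $X_0$. Thus $X_1$ has codimension $1$.
\end{proof}

This proves part (ii) of the theorem. It also shows that $X_0$, $X_1$, $X_2$ are not closed in $\M(5,\chi)$, hence not complete. For these strata the open subsets in \ref{kronecker} and \ref{bundle} are therefore proper. Together with \ref{closed}, this proves part (iv) and completes the proof of the theorem.

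\end{document}
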